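\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cP}{\mathcal P}\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\GW}{\operatorname{GW}}\newcommand{\W}{\operatorname{W}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Wel}{\operatorname{Wel}}\newcommand{\wt}{\operatorname{wt}}
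\newcommand{\val}{\operatorname{val}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Int}{\operatorname{Int}}\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\operatorname{disc}}\newcommand{\dv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\mult}{\operatorname{mult}^{\A^1}}
\newcommand{\qinv}[1]{\langle #1\rangle}
\newcommand{\Puiseux}{\{\!\{t\}\!\}}

\title{A quadratically enriched correspondence theorem with conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a quadratically enriched tropical correspondence theorem for curves of any genus on any projective toric surface through rational and quadratic points. It holds over every henselian real-valued field of residue characteristic different from $2$. We also show that no such theorem holds for points of degree three or more, already for rational plane cubics.
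\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field with a nontrivial henselian valuation $\val\colon K^\times\to\R$ and residue field $k$ of characteristic different from $2$. Examples are the Puiseux series $k\Puiseux$, the field $k((t))$, and $\Q_p$ for odd $p$. Let $\Delta$ be a two-dimensional convex lattice polygon, let $g\ge0$, and put $n=|\partial\Delta\cap\Z^2|+g-1$. We count irreducible curves of genus $g$ with Newton polygon $\Delta$ through a configuration $\cP$ of total degree $n$ in the torus $T=\Gm^2$. Following Levine \cite{Le}, a nodal curve $C=\{F=0\}$ with field of definition $\kappa(C)$ is given the square class
\[\Wel(C)=\prod_{\text{nodes }z}N_{\kappa(z)/\kappa(C)}\bigl(-\det\operatorname{Hessian}F(z)\bigr),\]
and the enriched count is
\[N^{\A^1}(\Delta,g,\cP)=\sum_C\Tr_{\kappa(C)/K}\qinv{\Wel(C)}\in\GW(K).\]

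Jaramillo Puentes and Pauli \cite{JP} computed the contribution of each tropical curve to this sum, enriching Mikhalkin's theorem \cite{Mi}. They assume that all points are rational and that $K=k\Puiseux$, with $\operatorname{char}k$ zero or larger than the diameter of $\Delta$. With Markwig and R\"ohrle \cite{JMPR} they allowed points of degree two, extending Shustin's real theorem \cite{Sh}. That result concerns genus $0$, smooth toric del Pezzo surfaces and vertically stretched points, again in characteristic zero or large. Among the problems they leave open are to remove the stretching, to remove the bound on the characteristic, and to find tropical multiplicities when more than two points are merged.

In genus $0$ the total count on a del Pezzo surface is an invariant \cite{KLSW}. Brugall\'e, Rau and Wickelgren \cite{BRW} used this and \cite{JMPR} to compute it for all residue fields on rational del Pezzo surfaces of degree at least $6$, in characteristic not $2$ or $3$. In positive genus there is no such invariance: Shustin and Sinichkin \cite{ShS}, who treat real curves with conjugate points on the toric boundary, show that it fails even near the tropical limit when conjugate points lie in the torus.

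We settle the three problems above. The first two are solved for every genus and every polygon, and the third has a negative answer.

Let $n=r+2s$ and let $d_1,\dots,d_s\in K$ be units of the valuation ring. For $j\le s$ let $p_j\in T(K[\sqrt{d_j}])$, with geometric points $p_j',p_j''$. We allow $d_j$ to be a square, in which case $p'_j,p_j''$ are rational points with the same valuation. For $s<j\le r+s$ let $p_j\in T(K)$. Put $\cP=\{p_j\}$, $\bx_j=\val(p_j)\in\R^2$ and $\rho_j=p_j'/p_j''$. Call an integer \emph{small} if it is bounded by a sufficiently large constant depending only on $\Delta$ and $g$. We say that $\cP$ is \emph{generic} if the following hold.
\begin{itemize}
\item[(G1)] The coordinates of the $\bx_j$ satisfy no nontrivial linear relation with small coefficients.
\item[(G2)] The residues of the coordinates of the $\rho_j$ satisfy no nontrivial multiplicative relation with small exponents.
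\item[(N)] There are finitely many parametrized curves through $\cP$ (see \S\ref{ss:notation}), and each is the normalization of a nodal curve which is smooth at $\cP$.
\end{itemize}
Condition (G2) is empty if $s=0$. Condition (N) ensures that the count is defined. It holds for Zariski general $\cP$ if $\operatorname{char}K=0$, and for $\PP^2$ in every characteristic \cite{CHT}. It can fail on some toric surfaces in positive characteristic \cite{Ty}.

\begin{df}
Let $\theta\colon\Gamma\to\R^2$ be a connected parametrized tropical curve of degree $\Delta$ with $b_1(\Gamma)=g$, ends of weight one and no contracted edge. Suppose that each geometric point of $p_j$ marks a vertex above $\bx_j$. We call $\Gamma$ \emph{regular} if
\begin{enumerate}
\item every marked vertex is bivalent with one mark or trivalent with two marks;
\item at every vertex other than the bivalent marked ones, the edge directions span $\R^2$;
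\item every component of the complement of the marked vertices is a tree with exactly one end.
\end{enumerate}
We orient each of these trees towards its end. Different edges may have overlapping images.
\end{df}

Let $\Delta_v$ be the polygon dual to a vertex $v$, with double area $|\Delta_v|$ and $\Int(\Delta_v)$ interior lattice points. For trivalent $v$ put $m_v^\C=|\Delta_v|$, and let $m_v^\R$ be $(-1)^{\Int(\Delta_v)}$ if all edges at $v$ have odd weight and $0$ otherwise. For bivalent $v$ put $m_v^\C=m_v^\R=1$. At a vertex of higher valence, move the lines of the incoming edges to general parallel positions. Consider the trivalent trees with incoming ends on these lines and one outgoing end. Then $m_v^\C$ and $m_v^\R$ are the sums over these trees of the products of the complex and real vertex multiplicities. They do not depend on the lines (see \cite{GPS} and Lemmas \ref{lm:vertex} and \ref{lm:odd}).

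The group $G=(\Z/2)^s$ acts on regular curves by exchanging the marks $p'_j,p''_j$. The stabilizer $H$ of $\Gamma$ acts on $\Gamma$. We will see that a vertex or edge is either fixed by $H$ or belongs to a \emph{twin pair}, on which $H$ acts through the $j$-th factor of $G$ for some $j$. We call $d=d_j$ the class of the pair. In the Witt ring $\W(K)$ put
\[\nu_d=\qinv{2}+\qinv{-2d},\qquad [m]_d=\begin{cases}1+\frac{m-1}2\,\nu_d&m\text{ odd},\\ \frac m2\,\nu_d&m\text{ even}.\end{cases}\]
Let $H^\perp$ be the set of $I\subset\{1,\dots,s\}$ such that $\sum_{j\in I}\tau_j=0$ for all $\tau\in H$, and put $d_I=\prod_{j\in I}d_j$.

\begin{df}\label{df:mult}
The \emph{quadratic multiplicity} $\mult(\Gamma)\in\GW(K)$ has rank $|H^\perp|\prod_vm_v^\C$. It is hyperbolic if $H$ fixes an edge of even weight. Otherwise its Witt class is
\[\Bigl(\sum_{I\in H^\perp}\qinv{\,|H^\perp|\,d_I}\Bigr)\prod_{H\text{-orbits of vertices }v}m_v^{\A^1},\]
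where
\[m_v^{\A^1}=\begin{cases}
(-1)^{\Int(\Delta_v)}\,[\,|\Delta_v|\,]_{d_j}&v\text{ carries both marks of }p_j,\\[2pt]
(-1)^{\Int(\Delta_v)}\,[\,|\Delta_v|/2\,]_{d}&v\text{ is fixed and has twin edges of class }d,\\[2pt]
m_v^\R&v\text{ is any other fixed vertex},\\[2pt]
\qinv{d^{|\Delta_v|}}\Bigl((m_v^\R)^2+\frac{m_v^\C-(m_v^\R)^2}2\,\nu_d\Bigr)&v\text{ is in a twin pair of class }d.
\end{cases}\]
The first factor makes the product independent of the indices $j$ chosen for the twin pairs.
\end{df}

\begin{ex}
Suppose that $s=1$, that $p_1$ lies on a vertex with $|\Delta_v|=3$ and $\Int(\Delta_v)=1$, and that all other vertices have multiplicity one. Then $\mult(\Gamma)=\qinv{-1}+\qinv{-2}+\qinv{2d_1}$. Suppose instead that $s=2$, that $H$ is the diagonal, that all vertices have multiplicity one, and that there is a single twin pair of trivalent vertices. Then $\mult(\Gamma)=\qinv{2d_1}+\qinv{2d_2}$.
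\end{ex}

\begin{thm}[Correspondence theorem]\label{thm:main}
Assume that $\operatorname{char}k\ne2$ and that $\cP$ is generic. Every curve through $\cP$ has regular tropicalization and a separable field of definition. For every regular $\Gamma$,
\[\sum\Tr_{\kappa(C)/K}\qinv{\Wel(C)}=\mult(\Gamma)\quad\text{in }\GW(K),\]
where the sum runs over the curves through $\cP$ whose tropicalization lies in the orbit $G\Gamma$.
\end{thm}

The contribution of an embedded tropical curve $A$ is the sum over the orbits with image $A$. For $s=0$ the regular curves are Mikhalkin's simple curves, and we recover the multiplicity of \cite{JP}. It therefore remains valid when $\operatorname{char}k$ divides the vertex multiplicities, where the fields $\kappa(C)$ may be wildly ramified. Write $N(\Delta,g)$ for the complex count, $W^{\rm trop}(\Delta,g)$ for the real tropical count, and $h=\qinv1+\qinv{-1}$.

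\begin{coro}
For generic rational points over any such $K$, for instance over $\Q_p$ with $p$ odd,
\[N^{\A^1}(\Delta,g,\cP)=\frac{N(\Delta,g)-W^{\rm trop}(\Delta,g)}2\,h+W^{\rm trop}(\Delta,g)\qinv1 .\]
\end{coro}

The restriction to points of degree at most two is necessary.

\begin{thm}\label{thm:cubic}
Let $E/k$ be a field extension of degree $\ell\ge3$ in characteristic $0$, and let $K=k\Puiseux$. Consider one-nodal plane curves of degree $\ell$ through a point $p\in T(E\Puiseux)$ and $n-\ell$ rational points. For a nonempty open set of tropical positions, there is an embedded tropical curve $A$ with the following property. Suppose that the leading coefficients of $p$ are $(\xi,N(\xi))$, where $E=k(\xi)$ and $N\in k[x]$ is any separable polynomial of degree $\ell-1$ with $N(0)\neq0$. Then the curves tropicalizing to $A$ contribute the trace form of $k[x]/(N)$.

In particular, for rational cubics the contribution of $A$ takes each value $\qinv2+\qinv{2D}$, $D\in k^\times$, on a Zariski dense set of leading coefficients. If $k$ has a nonsquare, it is not a function of $A$ and the residue fields of the points.
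\end{thm}

The proof of Theorem \ref{thm:main} has two main steps. First we express $\Wel(C)$, in any genus, through the resultant of $\dlog x$ and $\dlog y$. Near a tropical curve this turns the count into a residue pairing which is perfect over $\Z[\frac12]$, so it suffices to treat generic residues in characteristic $0$. In genus $0$, the interpretation of the weight as a local degree is due to \cite{KLSW}. Then we locate the nodes, as in \cite{Sh,JP}, and sum over the vertices using Rost's multiplicative transfer \cite{Ro}. Twin parts of tropical curves, and forms like $[m]_d$, already appear in \cite{JMPR}. We do not treat residue characteristic $2$, or quadratic points in ramified extensions of $K$; the latter do not occur over $k\Puiseux$.

\section{Preliminaries and notation}

\subsection{Notation}\label{ss:notation}
\begin{itemize}
\item We write $\equiv$ for equality up to squares.
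\item For $u\in\Z^2\setminus 0$ we write $u=w\bar u$ with $\bar u$ primitive and $w=w(u)>0$. We call $u$ even or odd according to $w$. We put $z^u=(z^{u_1},z^{u_2})\in T$, and $\chi_u$ is the character with $\chi_u(z^{u'})=z^{u\wedge u'}$.
\item Let $f$ be a rational map from a curve to $T$, of order $u\neq0$ at a point. Given a tangent vector $\partial$ there, write $f=c\,\zeta^u(1+O(\zeta))$ with $d\zeta(\partial)=1$. We call $c=c(\partial)$ the \emph{leading coefficient} and $\xi=\chi_{\bar u}(c)$ the \emph{position}. The \emph{slope} $\mathfrak a$ is the cotangent vector $\dlog\chi_{\bar u}(f)$ at the point. Weil reciprocity gives $\prod\xi^w=\pm1$, the product being over all such points.
\item A \emph{(parametrized) curve through $\cP$} is a smooth projective curve $C$ of genus $g$, a map $f\colon C\setminus Q\to T$, and a set $P$ of $n$ marks mapping to the geometric points of $\cP$. The orders of $f$ along $Q$ are the primitive inner normals of $\Delta$, repeated according to the lattice lengths of the sides. Its \emph{tropicalization} is the dual graph of the stable reduction of $(C,Q\cup P)$, with the map $\val\circ f$.
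\end{itemize}
Completing $K$ changes neither $\GW(K)$ nor the finite separable extensions, so we assume that $K$ is complete.

\subsection{The weight as a sign character}\label{ss:sign}
Let $\disc$ denote the determinant of the trace form of a finite Galois set. This square class corresponds to the sign character of the set. The branches of a node $z$ are defined over $\kappa(z)(\sqrt{-\det\operatorname{Hessian}F(z)})$. Hence $\Wel(f)$ is the discriminant of the set of ordered pairs $(a,b)$ with $a\ne b$ and $f(a)=f(b)$. Equivalently, choose an order on each unordered pair; a Galois element then has sign $(-1)^{\#\text{ pairs whose order it reverses}}$.

This \emph{reversal rule} assigns a square class to any finite Galois set with a free involution and invariant integer multiplicities. Using intersection multiplicities, it defines $\Wel(f)$ for every birational immersion.

\subsection{Trace forms}
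\begin{lm}\label{lm:trace}
Let $F$ be a field of characteristic $0$ and $E=F[\sqrt d]$.
\begin{enumerate}
\item If an involution of an \'etale $F$-algebra $B$ sends a unit $b$ to $-b$, then $\Tr_{B/F}\qinv b$ is hyperbolic.
\item A fibre of an isogeny of split tori of odd degree $m$ has trace form $\qinv m$ in $\W(F)$. If both tori are twisted by $E$, acting by inversion, the trace form is $\qinv m[m]_d$.
\item Let $B$ be an \'etale $E$-algebra and $b\in B^\times$. The trace form of the Weil restriction of $\operatorname{Spec}B$, weighted by the norm of $b$, depends only on $\psi=\Tr_{B/E}\qinv b$. Call it $\Nm(\psi)$. In $\W(F)$ we have $\nu_d\Nm(\psi)=\operatorname{rk}(\psi)\nu_d$. If $\psi=\qinv c\sum_{i=1}^N\qinv{e_i}$ with $c\in F^\times$ and $e_i=\pm1$, and $\sigma=\sum e_i$, then
\[\Nm(\psi)=\sigma^2+\tfrac12(N-\sigma^2)\,\nu_d.\]
\end{enumerate}
\end{lm}
\begin{proof}
(1) Both eigenspaces are totally isotropic.

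(2) The algebra has a basis of monomials $X^\chi$ indexed by a group of odd order, and $X^\chi$ pairs only with $X^{-\chi}$. The index $0$ contributes $\qinv m$, and the rest is hyperbolic. In the twisted case, the square of $\lambda X^\chi+\bar\lambda X^{-\chi}$ has trace $2m\lambda\bar\lambda$. So each pair $\pm\chi$ contributes $\qinv m\nu_d$.

(3) The form is the descent of $\psi\otimes\bar\psi$ along the exchange of factors, which is Rost's norm \cite{Ro}. For $\psi=\sum\qinv{a_i}$ it equals $\sum_i\qinv{a_i\bar a_i}+\sum_{i<j}\Tr_{E/F}\qinv{a_i\bar a_j}$. Now use that $\nu_d$ is fixed by norms and kills transfers from $E$, and that $\Tr_{E/F}\qinv1=2-\nu_d$.
\end{proof}

\section{Regular tropical curves}

\subsection{Leaves and charges}
A \emph{leaf} of a regular curve is a flag at a marked vertex, and a \emph{star} is the set of leaves at one marked vertex. For an edge $e$, let $u_e$ be its weighted direction and $S_e$ the set of leaves upstream of it. Its \emph{charge} $\gamma_e(j)\in\Z^2$ is the sum of the directions of the leaves in $S_e$ above $\bx_j$. Thus $u_e=\sum_j\gamma_e(j)$. This bookkeeping is borrowed from scattering diagrams \cite{GPS}. If $\by$ is the image of a point of $e$ other than its tail, then balancing gives
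\begin{equation}\label{eq:moment}
u_e\wedge\by=\sum_j\gamma_e(j)\wedge\bx_j,\qquad
\sum_j\gamma_e(j)\cdot(\by-\bx_j)=\int_{\text{upstream}}|u|^2>0.
\end{equation}
The directions and the number of edges are bounded in terms of $\Delta$ and $g$. So there are finitely many combinatorial types, and all relations below have small coefficients.

The leaves of a star have distinct directions, and an automorphism fixing a leaf fixes everything downstream of it. Hence $\Gamma$ has no automorphisms as a marked curve, and $H$ acts on $\Gamma$. An element $\tau\in H$ with $\tau_j=0$ fixes the leaves above $\bx_j$. So an edge $e$ not fixed by $H$ has the same stabilizer $\{\tau_j=0\}$ as each leaf in $S_e$. This justifies the description of twin pairs in the introduction. It also shows that the stabilizer of a twin vertex fixes all its flags.

\begin{lm}\label{lm:charge}
Let $v$ be an unmarked vertex with incoming edges $e_1,\dots,e_a$.
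\begin{enumerate}
\item There are linear endomorphisms $\pi_j$ of $\Q^2$ with $\pi_j(u_{e_i})=\gamma_{e_i}(j)$. The $u_{e_i}$ lie in an open half-plane, and $a\le4$.
\item The indicator functions of the $S_{e_i}$ are linearly independent modulo those of the stars. The same holds for any two distinct edges whose images share a segment.
\item If $v$ is fixed, has twin edges and has no fixed even edge, then $a=3$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) By \eqref{eq:moment} and (G1), a linear relation among the $u_{e_i}$ also holds among their charges. This gives the $\pi_j$. The second expression in \eqref{eq:moment} is then a linear form which is positive on all $u_{e_i}$.

A linear form $\lambda$ is positive on at most two leaves above $\bx_j$. So $\lambda\pi_j$ is positive on at most two of the $u_{e_i}$. Suppose $a\ge5$ and order the $u_{e_i}$ by angle. A form positive on the third vector is positive on at least three of them. Hence every $\pi_j$ kills the third vector, contradicting $\sum\pi_j=\operatorname{id}$.

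(2) Suppose a nontrivial combination of disjoint sets is constant on stars. A nonzero level set is then a union of stars, so it has charge zero. It is also a union of some of the given sets, contradicting the positivity in \eqref{eq:moment} at a common point $\by$. If instead $S_e\subsetneq S_{e'}$, then one of $S_e$, $S_{e'}$, $S_{e'}\setminus S_e$ is a union of stars. The first two cases were just excluded. In the third, $e$ and $e'$ have equal charges, although the integral in \eqref{eq:moment} is larger for $e'$.

(3) Let $e_1,e_2$ be twins, and choose $j$ with $u=\gamma_{e_1}(j)\ne0$. The leaves above $\bx_j$ form two twin pairs with directions $u$ and $-u$, and the first pair is used by $e_1,e_2$. A fixed incoming edge $e$ therefore has $\gamma_e(j)\in\{0,-2u\}$. So $u_e$ or $u_e+2u_{e_1}$ lies in $\ker\pi_j\neq\Q^2$. The fixed incoming directions, being odd, are thus congruent modulo $2$. Their number is odd because the outgoing edge is odd. Since $a\le4$, we get $a=3$.
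\end{proof}

By (1) and \eqref{eq:moment}, the points $\theta(v)$ and the edge lengths $\ell_e$ are values of $\Q$-linear functions of $(\bx_j)$ which satisfy the following relations identically:
\begin{equation}\label{eq:linear}
\theta(\text{head of }e)-\theta(\text{tail of }e)=\ell_eu_e.
\end{equation}

\subsection{Limits of simple curves}
We use Mikhalkin's theorem in the following form \cite[Theorem 1 and \S4]{Mi}. The irreducible tropical curves of genus $g$ and degree $\Delta$ through $n$ general points of $\R^2$ are regular, with trivalent unmarked vertices, and their complex multiplicities add up to $N(\Delta,g)$.

\begin{lm}\label{lm:limit}
We have $N(\Delta,g)\le\sum_\Gamma\prod_vm_v^\C$, the sum being over all regular curves.
\end{lm}
\begin{proof}
Move the $n$ tropical points slightly in a general direction. Let $\Gamma'$ be a curve through the moved points, and let the points return. Let $Z$ be a component of the subgraph whose lengths tend to zero. If $Z$ has no mark, it is a tree and contracts to a vertex whose directions span $\R^2$.

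Suppose that $Z$ has a mark above $\bx_j$, and let $e$ be an edge with head in $Z$. In the limit, \eqref{eq:moment} and (G1) give $\gamma_e(i)=0$ for $i\ne j$. So the integral in \eqref{eq:moment} vanishes, and everything upstream of $e$ lies in $Z$. If $Z$ is not a single mark, its first unmarked vertex is thus the intersection of a ray from $p'_j$ with a ray from $p_j''$. The outgoing ray and the two unused rays are pairwise disjoint, so there is no further vertex. Hence $Z$ contracts to a trivalent vertex with two marks, and the limit $\Gamma$ is regular.

Conversely, $\Gamma'$ is obtained from $\Gamma$ by resolving the vertices in downstream order. A marked vertex has at most one resolution. At an unmarked vertex the incoming lines are already determined. Its resolutions persist when these lines are perturbed, so their total multiplicity is at most $m_v^\C$.
\end{proof}

\section{From regular curves to algebraic curves}

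\subsection{The curves at a vertex}
Let $u_1,\dots,u_a\in\Z^2$ lie in an open half-plane and span $\R^2$. Put $u_0=-\sum u_i$, $u_I=\sum_{i\in I}u_i$ and $w_I=w(u_I)$. Let $M$ be the space of maps $\PP^1\setminus\{z_0,\dots,z_a\}\to T$ of order $u_i$ at $z_i$. It is a $T$-torsor over $M_{0,a+1}$. Let $M^+$ parametrize in addition nonzero tangent vectors at $z_1,\dots,z_a$. The leading coefficients define $\operatorname{lc}\colon M^+\to T^a$. A \emph{resonance} is a relation
\[\Bigl(\prod_{i\in I}\xi_i^{w_i}\Bigr)^{w_J}=\pm\Bigl(\prod_{i\in J}\xi_i^{w_i}\Bigr)^{w_I},\]
where $I,J\subset\{1,\dots,a\}$ are disjoint and nonempty and $u_I$ is parallel to $u_J$.

\begin{lm}\label{lm:vertex}
Over $\Z$, the map $\operatorname{lc}$ is finite flat of degree $m^\C$ above the complement of the resonances.
\end{lm}
\begin{proof}
Take a point of $M$ over a valued field whose positions $\xi_i$ are units. Orient its tropicalization, a tree, towards the end $0$. All edge directions lie in an open half-plane, and by balancing every edge lies on a line through the origin. Call a vertex \emph{flat} if its edges are parallel. The other vertices lie at the origin, so none of them is downstream of another. On the component of a flat vertex with direction $u$, the function $\chi_{\bar u}(f)$ has constant reduction. By the relations $\prod\xi^w=\pm1$ upstream, any two incoming edges of a flat vertex give a resonance of the residues.

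Without resonances the tree is therefore a single vertex at the origin, and the point of $M$ is integral. If the leading coefficients are units, so are the tangent vectors. Thus $\operatorname{lc}$ is proper over the stated locus. It is an affine map of smooth schemes of equal dimension, so it is finite flat.

To find the degree, take leading coefficients with general valuations over Puiseux series in characteristic $0$. The tropicalizations are the trivalent trees which define $m^\C$. Near each tree, use as coordinates a translation in $T$, the smoothing parameters of the nodes, and the tangent vectors. Then $\operatorname{lc}$ is monomial up to signs and factors with residue $1$. The monomial system is solved vertex by vertex, and each vertex $v$ contributes a fibre of an isogeny of degree $|\Delta_v|$. Hensel's lemma concludes.
\end{proof}

\subsection{The tropical limit}
Fix a regular $\Gamma$, with vertex set $V$ and set $E$ of bounded edges. For a flag $\epsilon$, let $u_\epsilon$ be its direction away from its vertex and $\bar\epsilon$ the opposite flag. Let $\cV$ be the scheme parametrizing
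\begin{itemize}
\item for each $v$, a line $\PP^1$ with distinct points for the flags and marks of $v$, and a map $f_v^0$ to $T$ of order $u_\epsilon$ at the point $z_\epsilon$ of each flag;
\item for each bounded edge $e=\{\epsilon,\bar\epsilon\}$, a nonzero tensor $q_e=\partial_\epsilon\otimes\partial_{\bar\epsilon}$ of tangent vectors.
\end{itemize}
It is a $T^V\times\Gm^E$-torsor over a product $\Sigma$ of spaces $M_{0,i}$. Define $\Phi_0\colon\cV\to T^E\times T^n$ by the ratios $c_\epsilon(\partial_\epsilon)/c_{\bar\epsilon}(\partial_{\bar\epsilon})$, with $\epsilon$ the tail flag, and by the images of the marks. Source and target have the same dimension. Put $Y=\Phi_0^{-1}(1\times T^n)$. Let $\cU\subset T^n_\Z$ be the open set where none of the relations in (G2) holds.

\begin{lm}\label{lm:Y}
The map $Y\to T^n$ is finite flat of degree $\prod_vm_v^\C$ over $\cU$. Over the generic point of $T^n_\Q$, the positions of the incoming edges of a vertex are algebraically independent, and so are the positions of two overlapping edges.
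\end{lm}
\begin{proof}
We construct the $f^0_v$ in downstream order. A bivalent vertex is determined by its mark. At a marked trivalent vertex, $f_v^0$ is the restriction to the line $X_1+X_2=1$ of a translate of the isogeny $X_1^{u_1}X_2^{u_2}$. The ratio $(\lambda,\mu)$ of the two marks on the line lifts $\rho_j$. By (G2), every lift has $\lambda,\mu,1$ distinct, so it determines the two marks. This gives degree $|\Delta_v|$.

At an unmarked vertex, the choices of $f_v^0$ and of the incoming $q_e$ form a fibre of $\operatorname{lc}$. By Lemma \ref{lm:vertex} it suffices to exclude resonances. Measuring the position of an edge at its tail, we have
\begin{equation}\label{eq:pos}
\xi_e^{w_e}=\pm\prod_{l\in S_e}\xi_l^{w_l}.
\end{equation}
So a resonance reads $\prod_l\xi_l^{w_lb(l)}=\pm1$ for an integer function $b$ on the leaves. By Lemma \ref{lm:charge}, $b$ is not constant on all stars, and $\sum b(l)u_l=0$ above each $\bx_j$. If there is one star above $\bx_j$, then $b$ is constant on it, and it contributes $\pm1$. Two stars contribute $\chi_u(\rho_j)$, where $u\neq0$ unless $b$ is constant on both. Squaring gives a relation excluded on $\cU$.

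Over the generic point, the positions of the leaves satisfy only the relation $\prod\xi^w=\pm1$ of each star, because the marks of each vertex can be translated independently. The last assertion follows from \eqref{eq:pos} and Lemma \ref{lm:charge}(2).
\end{proof}

The torus $T^{r+s}$ acts on $\cU$, translating $p_j'$ and $p_j''$ together. Clearing denominators in \eqref{eq:linear} shows that a power of this action lifts to $Y$ through $T^V\times\Gm^E$. The lift does not change the image in $\Sigma$. We call it \emph{rescaling}.

\subsection{Gluing}
We work over $\Z[\frac12]$. For each flag of a bounded edge choose a coordinate $\zeta_\epsilon$ on $\PP^1$ vanishing at $z_\epsilon$, with its pole placed as follows. For an incoming flag, use the outgoing point. For the outgoing flag of an unmarked vertex, use the barycentre, with respect to $z_\epsilon=\infty$, of an orbit of incoming points under the stabilizer of the vertex. At a marked vertex, use the point of another flag. We make these choices compatibly with $H$, so that $H$ permutes the $\zeta_\epsilon$ up to scalars. All constructions below are then $H$-equivariant.

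Gluing by $\zeta_\epsilon\zeta_{\bar\epsilon}=q_e$ gives the universal deformation $\mathcal C$ of the nodal curve over $\cO(\Sigma)[[q_e]]$, the generalized Tate curve (cf.\ \cite{Ic}). On the piece belonging to $v$ put
\[f_v=f_v^0\prod_\epsilon g_\epsilon(q_e/\zeta_\epsilon),\]
where $\epsilon$ runs over the flags of bounded edges at $v$, and $g_\epsilon$ is a $T$-valued power series with $g_\epsilon(0)=1$. Near $z_\epsilon$ we have $f_v=\tilde c_\epsilon\,\zeta_\epsilon^{u_\epsilon}k_\epsilon(\zeta_\epsilon)g_\epsilon(\zeta_{\bar\epsilon})$ with $k_\epsilon(0)=1$. The series $k_\epsilon$ modulo $(q)^{i+1}$ depends only on the $g$'s modulo $(q)^i$. So the system $g_\epsilon=k_{\bar\epsilon}$ has a unique solution.

For this solution, the ratio of the two maps on the annulus of $e$ is the constant $\tilde c_\epsilon q_e^{u_\epsilon}/\tilde c_{\bar\epsilon}$. Let $\Phi$ be the map to $T^E\times T^n$ given by these constants and by the values of the $f_v$ at the marks. Then
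\begin{equation}\label{eq:Phi}
\Phi/\Phi_0\ \text{ has coordinates in }\ 1+(q)\,\cO(\Sigma)[[q]].
\end{equation}
The forms $\dlog f_v$ glue to two sections $\omega_1,\omega_2$ of $\omega(Q)$, where $\omega$ is the dualizing sheaf. Their resultant $\Res=\qinv{\omega_1,\omega_2}$ is a section of the Deligne pairing $\qinv{\omega(Q),\omega(Q)}$ \cite{De}. It is the determinant of the cohomology of their Koszul complex, twisted by any line bundle. Let $J$ be the pullback under $\Phi$ of the invariant volume form. It is a top form with logarithmic poles along the divisors $q_e=0$.

\begin{lm}\label{lm:jac}
In local generators of the two line bundles, $J$ and $\Res$ differ by a unit.
\end{lm}
\begin{proof}
The complex of constants $\cO^V\to\cO^E\oplus\cO^n$ computes the cohomology of $\cO_{\mathcal C}(-P)$, since it does so at $q=0$. The derivative of $\Phi$ along $T^V$ is two copies of this complex. So $J$ is the determinant of the induced map from the logarithmic tangent bundle $H^1(\omega^{-1}(-Q-P))$ of the base to $H^1(\cO(-P))^2$.

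Lift a logarithmic vector field $\vartheta$ to fields $\vartheta_v$ on the pieces, tangent to the sections $P$ and $Q$. The functions $\vartheta_v\log f_v$ are regular, and their values at the marks are components of $\vartheta\log\Phi$. On the annulus of $e$ their difference is $\vartheta\log\Phi_e+\dlog f(\vartheta_v-\vartheta_{v'})$. Hence the induced map is, up to sign, $H^1$ of the first arrow of the Koszul complex
\[\omega^{-1}(-Q-P)\xrightarrow{(\omega_1,\omega_2)}\cO(-P)^2\longrightarrow\omega(Q-P).\]
The first two terms have no $H^0$. It remains to see that the last, of Euler characteristic $0$, has no sections at $q=0$. It has degree $-1$ on the marked components, so a section vanishes there. Each remaining tree has only one end, so the residue theorem shows successively that all residues vanish. Thus the section is zero.
\end{proof}

\subsection{Lifting}\label{ss:lift}
The curves with tropicalization in $G\Gamma$ map to the Galois set $G/H$. Its algebra is $K_H=\bigoplus_{I\in H^\perp}K\sqrt{d_I}$, whose trace form is the first factor in Definition \ref{df:mult}. By the projection formula we may replace $K$ by a factor of $K_H$ and count only the curves with tropicalization $\Gamma$.

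The Galois group now acts on the marks through $H$. The resulting $H$-torsor over the valuation ring is pulled back from the torsor of square roots over $S=\operatorname{Spec}\Z[\frac12,\mathsf d_1^{\pm1},\dots,\mathsf d_{\operatorname{rk}H}^{\pm1}]$. From now on $\cV,\Sigma,Y,\cU$ and the maps between them are twisted by this torsor over $S$. Then $\cP$ is a $K$-point of $\cU$. Write $\cP=\mathbf t\cdot\cP^\circ$, where $\mathbf t\in T^{r+s}(K)$ and $\cP^\circ$ is an integral point of $\cU$.

\begin{prop}\label{prop:lift}
The curves through $\cP$ with tropicalization $\Gamma$ are the points of an \'etale $K$-algebra $B$ of dimension $\prod_vm_v^\C$. Every curve through $\cP$ has regular tropicalization.
\end{prop}
\begin{proof}
A curve with tropicalization $\Gamma$ is a unique fibre of $\mathcal C$, with $\val q_e=\ell_e$. On each piece, the multiplicative Mittag-Leffler decomposition writes $f$ as $f_v^0\prod g_\epsilon(q_e/\zeta_\epsilon)$ with integral series $g_\epsilon$. Agreement on the annuli forces $g_\epsilon=k_{\bar\epsilon}$. So these curves are the solutions of $\Phi=(1,\cP)$ with the valuations prescribed by $\Gamma$. Let $B$ be the algebra of these solutions.

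Over a finite extension of $K$, rescale by a lift of $\mathbf t$. The locus with the prescribed valuations becomes the generic fibre of the formal completion of $\cV$. By \eqref{eq:Phi}, the equations reduce to those of the fibre of $Y$ over the residue of $\cP^\circ$. By Lemma \ref{lm:Y}, that fibre is a finite complete intersection of length $\prod m_v^\C$. So the equations define a finite flat model of $B$ of this rank. By (N), every solution is an immersion, so $\Res\ne0$ there. By Lemma \ref{lm:jac}, $B$ is \'etale.

At an immersion, the normal bundle is $\omega(Q)$ and has no $H^1$. So the space of marked maps is smooth over $\Z$ of relative dimension $2n$ there. By (N), evaluation to $T^n$ is quasi-finite, hence flat, at every curve through $\cP$. Distinct curves through $\cP$ therefore deform to distinct curves through a generic configuration in characteristic $0$. So there are at most $N(\Delta,g)$ of them, and by Lemma \ref{lm:limit} we have found them all.
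\end{proof}

\section{Quadratic weights and resultants}

\subsection{A reciprocity law}
Let $C$ be a smooth projective curve over a field $L$ of characteristic $0$, and let $x$ be a nonconstant function. Let $\widetilde X$ be the smooth projective model of $\{(a,b):a\ne b,\ x(a)=x(b)\}$, with the involution exchanging $a$ and $b$. At a ramification point $a$ of index $e$, choose a formal parameter $z$ such that $x-x(a)$, or $1/x$, is a constant times $z^e$. The points of $\widetilde X$ above $(a,a)$ are the branches $(z,\eta z)$ with $\eta\in\mu_e\setminus1$. The fixed points of the involution are those with $\eta=-1$.

Let $y$ generate $L(C)$ over $L(x)$, and put $\delta y=y(a)-y(b)$. Let $D(y)$ be the square class which the reversal rule assigns to the non-fixed points of $\widetilde X$, with multiplicities $\ord\delta y$. If $e$ is even, let $y_az^{2i_a+1}$ be the first term of odd degree of $y$ at $a$.

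\begin{lm}\label{lm:rec}
The square class $D(y)\prod_{a:\,e\text{ even}}(-1)^{i_a}y_a$ does not depend on $y$.
\end{lm}
\begin{proof}
Let $\varphi$ be another generator. Apply Weil reciprocity to $\delta y/\delta\varphi$ and $(\delta\varphi)^2$ on the quotient $X$ of $\widetilde X$ by the involution. Where $\widetilde X\to X$ is unramified, $(\delta\varphi)^2$ has even order, and its leading coefficient is the discriminant of the fibre. These points contribute $D(y)/D(\varphi)$ up to squares. At a branch point, $z^2$ is a parameter of $X$, and $(\delta\varphi)^2$ has odd order and square leading coefficient. The tame symbol is therefore the ratio of the factors $(-1)^{i_a}y_a$ for $y$ and $\varphi$, up to squares.
\end{proof}

Call $(x,y)$ \emph{good} if it maps $C$ birationally to a nodal curve in $\PP^1\times\PP^1$ with all nodes in $\A^2$, and $\dv dx$ and $\dv dy$ are disjoint. For any $x$, a general $y$ of large degree gives a good pair. If $(x,y)$ and $(x,\varphi)$ are good, then $\delta y$ and $\delta\varphi$ both have order one above the diagonal. Their poles are never reversed, since exactly one point of such a pair is a pole of the function. So Lemma \ref{lm:rec} gives
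\[\Wel(x,y)/\Wel(x,\varphi)\equiv(dy/d\varphi)(\dv dx).\]
This and the symmetric identity match the defining relations of the Deligne pairing. Hence
\[\Lambda_C=\Wel(x,y)\,\qinv{dx,dy}\in\qinv{\omega,\omega}\]
is independent of the good pair, up to squares.

Over an infinite field of odd characteristic, good pairs of large degree with simple poles exist by the usual dimension count. They lift along any deformation of $C$ over a local ring. For the lifted pair, $\Wel$ is a unit and $\qinv{dx,dy}$ is a generator. Lifting to a Cohen ring shows that $\Lambda_C$ is well defined over such fields as well. We also obtain the following property.

\begin{itemize}
\item[$(*)$] For a smooth curve over a normal local domain containing $\Z[\frac12]$, the class $\Lambda$ of the generic fibre is represented by a generator of $\qinv{\omega,\omega}$. This generator specializes to $\Lambda$ of the closed fibre.
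\end{itemize}
If the residue field is finite, one first adjoins a variable, which loses no information about square classes.

\subsection{A formula for the weight}
Choose coordinates on $T$ such that all primitive normals of $\Delta$ have nonzero first coordinate. Let $f=(x,y)\colon C\setminus Q\to T$ be the normalization of a nodal curve of degree $\Delta$, over an infinite field of characteristic not $2$. Choose Galois compatible tangent vectors along $Q$. Let $(\alpha_j,\beta_j)$ be the order and $(x_j,y_j)$ the leading coefficient at the $j$-th point of $Q$. In
\[\qinv{\omega(Q),\omega(Q)}=\qinv{\omega,\omega}\otimes\qinv{\cO(Q),\omega}\otimes\qinv{\omega(Q),\cO(Q)}\]
the last two factors are trivialized by the tangent vectors and by residues. So $\Res/\Lambda_C$ is a square class. Let $Q_u\subset Q$ be the set of points of order $u$. We write $\approx$ for equality up to squares and a factor $\pm\prod_u\disc(Q_u)^{e_u}$, whose sign and exponents depend only on $\Delta$ and $g$.

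\begin{prop}\label{prop:res}
We have $\displaystyle\Wel(f)\approx\frac{\Res}{\Lambda_C}\prod_jx_j^{\alpha_j}y_j^{\alpha_j+\beta_j}$.
\end{prop}
\begin{proof}
Deformations of $f$ are unobstructed and separate the points of $Q$ on the toric boundary, since the normal bundle is $\omega(Q)$. Both sides are units on the deformation space. By $(*)$ we may assume that the characteristic is $0$ and that the boundary points are distinct.

Choose $\varphi$ such that $(x,\varphi)$ is good and $d\varphi$ is dual to the chosen tangent vectors. Write $\dv\omega_1=R-Q$, where $\omega_1=\dlog x$ and $\omega_2=\dlog y$. We apply Lemma \ref{lm:rec} to $y$ and $\varphi$.

Two distinct points of $Q$ can be reversed only within one $Q_u$. Above such a pair $\delta y$ has total order $|\alpha|\beta$, so these pairs contribute a power of $\disc Q_u$. Above the diagonal at the $j$-th point, $\delta y$ has order $\beta_j$ and $\delta\varphi$ has order $1$. The non-fixed points there contribute $\disc(\mu_{|\alpha_j|}\setminus\{\pm1\})^{\beta_j+1}$. This is $\pm\alpha_j^{\beta_j+1}$ up to squares, since $\alpha_j$ is odd when $\beta_j$ is even. If $\alpha_j$ is even, the fixed point contributes $\pm y_j$. Thus
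\[\Wel(f)\approx\Wel(x,\varphi)\cdot y(R)\cdot\frac{\omega_2}{d\varphi}(R)\cdot\prod_j\alpha_j^{\beta_j+1}y_j^{\alpha_j+1}.\]
The relations of the Deligne pairing give
\[\Wel(x,\varphi)\equiv x(\dv d\varphi)\,\frac{\qinv{\omega_1,d\varphi}}{\Lambda_C},\qquad
\Res=\pm\frac{\omega_2}{d\varphi}(R)\,\qinv{\omega_1,d\varphi}\prod_j\alpha_j.\]
Weil reciprocity for $y$ and $\omega_1/d\varphi$ gives $y(R)\approx y(\dv d\varphi)\prod_jy_j\alpha_j^{\beta_j}$.

Finally we use the residue theorem of \cite{GHKS}. For a rational differential, it states that $\sum\Tr\qinv c=0$ in the Witt ring, where the sum runs over the closed points of odd order and $c$ is the leading coefficient. Comparing the determinants of these sums for $y\,d\varphi$ and $d\varphi$ gives $y(\dv d\varphi)\approx\prod y_j^{\beta_j}$. Likewise $x(\dv d\varphi)\approx\prod x_j^{\alpha_j}$. On multiplying these identities, each $\alpha_j$ occurs with even exponent, and the formula follows.
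\end{proof}

\subsection{Reduction to generic residues}
Let $F$ be the function field of $\cU$, which has characteristic $0$. By the \emph{generic case} we mean the Hahn series field $K=F((t^\R))$, with $\cP$ the translate of the generic point by $(t^{\bx_j})$. Here (N) holds and $\W(K)=\W(F)$. The Witt class $\mathsf m$ predicted for $\Tr_{B/K}\qinv{\Wel}$, which is $0$ or $\prod m_v^{\A^1}$, is defined over $S$.

\begin{prop}\label{prop:reduce}
If $\Tr_{B/K}\qinv{\Wel}=\mathsf m$ in the generic case, then this holds for every $K$ and every generic $\cP$.
\end{prop}
\begin{proof}
\emph{Step 1: a volume form.} Let $Z\subset\Sigma$ be the image of the fibre of $Y$ over the residue of $\cP^\circ$. Let $\cA$ be the twisted power series ring in the $q_e$ over the semilocal ring of $\Sigma$ at $Z$. It is a regular semilocal domain, hence factorial, and we can choose tangent vectors along $Q$ over it.

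By $(*)$, the class $\Lambda$ of $\mathcal C$ has even order along every prime divisor not contained in $\prod q_e=0$. So it is represented by a generator times a monomial in the $q_e$. Lemma \ref{lm:jac} and Proposition \ref{prop:res} now give a top form $\Omega$ such that
\[\Wel(f)\equiv(\Omega/J)(f)\]
at every solution $f$. It is the product of a generator of the logarithmic top forms over $\cA$, a monomial in the $q_e$, and a monomial in the leading coefficients along $Q$.

Let $\Omega_0$ be the leading term of $\Omega$ in $q$. It is a volume form on $\cV$ above a neighbourhood of $Z$, and an eigenvector of $T^V\times\Gm^E$. Since $Y$ is finite over $\cU$, the points whose whole fibre lies above this neighbourhood form an open set $\cU'$. It contains $\cP^\circ$ and, by rescaling, $\cP$.

\emph{Step 2: passing to leading terms.} A volume form $\Omega$ and the equations of a finite flat complete intersection define a perfect residue pairing on its algebra \cite{SS}. The pairing commutes with base change, and it equals $\Tr\qinv{\Omega/J}$ in the \'etale case. So $(\Phi_0,\Omega_0)$ defines a unimodular form $\psi$ over $\cU'$. Let $B_0$ be the algebra of $Y$ above $\cP$. We claim that $\psi(\cP)\cong\Tr_{B/K}\qinv{\Omega/J}$.

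Rescale as in Proposition \ref{prop:lift}. The models of $B$ and $B_0$ have the same reduction. After division by a common scalar, the two pairings are perfect on these models and have the same reduction.

Grade the functions on $\cV$ by the valuation of the scalar by which the rescaling multiplies them. This grading is $H$-invariant, so it descends to the twist. We can therefore choose homogeneous functions over $K$ which, after rescaling and normalization by scalars, reduce to a basis of the common special fibre. They form bases of $B$ and $B_0$. For their Gram matrices $\mathsf G,\mathsf G_0$ over $K$, the matrix $\mathsf G_0^{-1}\mathsf G-1$ is topologically nilpotent. As $2$ is a unit, the binomial series for $\mathsf X=(\mathsf G_0^{-1}\mathsf G)^{1/2}$ converges. Since $\mathsf X$ is self-adjoint for $\mathsf G_0$, we get $\mathsf G=\mathsf X^{\mathsf T}\mathsf G_0\mathsf X$. This proves the claim.

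\emph{Step 3: specialization.} The generic fibre of $Y$ specializes to the fibre over the residue of $\cP^\circ$. So the claim also applies in the generic case, with the same $\Omega$. There the rescaling is by powers of $t$, which are squares. Hence $\psi-\mathsf m$ vanishes in $\W(F)$. On the regular scheme $\cU'$, every point is reached from the generic point by a chain of discrete valuation rings. Taking first residues along the chain shows that $\psi-\mathsf m$ vanishes at every point, in particular at $\cP$.
\end{proof}

\section{The correspondence theorem}

We now work in the generic case. By Hensel's lemma, the points of $B$ correspond to the points of the generic fibre of $Y$, compatibly with the Galois action.

\subsection{Locating the nodes}
Let $v$ be a vertex which is not bivalent. By Lemma \ref{lm:Y}, the points of its flags have generic moduli. The slopes $\sum_{j\ne i}(\bar u_i\wedge u_j)\,dz/(z_i-z_j)$ are therefore nonzero, and parallel flags have different positions. So $f_v^0$ is birational onto its image. It is an immersion, because a zero of $\dlog f_v^0$ at $z=\infty$ imposes the two independent conditions $\sum u_iz_i=0$. Given tangent vectors at the flags, put
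\[\wt(f_v^0)=\Wel(f_v^0)\prod_\epsilon w_\epsilon\,\mathfrak a_\epsilon(\partial_\epsilon)^{w_\epsilon-1}.\]
At a bivalent vertex put $\wt=1$, and take the tangent vectors dual to the coordinates $z$ and $1/z$, where the mark is $z=1$. Elsewhere choose tangent vectors with $q_e=\partial_\epsilon\otimes\partial_{\bar\epsilon}$.

\begin{lm}\label{lm:nodes}
We have $\displaystyle\Wel(f)\equiv\prod_{\text{twin pairs }\{v,v'\}}d^{|\Delta_v|}\cdot\prod_v\wt(f_v^0)$.
\end{lm}
\begin{proof}
A double point $(a,b)$ retracts to two points $\alpha,\beta$ of $\Gamma$ with the same image. There are three cases.

Suppose $\alpha\ne\beta$. By Lemma \ref{lm:Y}, the limit curves at $\alpha$ and $\beta$ have no common point on the toric boundary. By Bernstein's theorem, the number of double points above $(\alpha,\beta)$ is the mixed area of their polygons. A Galois element acts on $\Gamma$ by an involution $\tau\in H$. We can order the pairs $\{\alpha,\beta\}$ compatibly with $\tau$, except when $\beta=\tau\alpha$. In that case the mixed area is $|\Delta_v|$ if $\alpha$ is a vertex $v$, and $0$ otherwise. This gives the first product.

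If $\alpha=\beta$ is a vertex $v$ which is not bivalent, the double points reduce to those of $f_v^0$, with multiplicities. They contribute $\Wel(f_v^0)$.

In the remaining case, forget the bivalent vertices. Then $a$ and $b$ lie on the annulus $\zeta\zeta'=q$ of an edge of weight $w$, or on the disc of an end. The disc is embedded, because its slope is a unit. On the annulus we can adjust $\zeta$ so that suitable coordinates of $T$ are
\[c\,\zeta^w\qquad\text{and}\qquad\xi\,(1+\mathfrak a_\epsilon\zeta-\mathfrak a_{\bar\epsilon}\,q/\zeta+\text{smaller terms}).\]
The double points are the pairs $(\zeta,\eta\zeta)$ with $\eta\in\mu_w\setminus1$ and $\zeta^2=-\mathfrak a_{\bar\epsilon}q/(\eta\,\mathfrak a_\epsilon)$ to leading order. This double cover of $\mu_w\setminus1$ has discriminant $(\mathfrak a_\epsilon\mathfrak a_{\bar\epsilon}q)^{w-1}$, since $\prod\eta=(-1)^{w-1}$. Finally, the factors $w_\epsilon$ of bounded edges occur in pairs.
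\end{proof}

The same proof applies to a rational curve with labelled odd ends which degenerates to a trivalent tree. It shows that $\wt$ of the curve is the product of the $\wt$ of the vertices.

\subsection{Trivalent vertices}\label{ss:tri}
Suppose that $v$ is trivalent with odd weights $w_1,w_2,w_3$, so that $m=|\Delta_v|$ is odd. Its curve is the image of a line under an isogeny of degree $m$. As in the proof of Lemma \ref{lm:Y}, the ordered double points correspond to the elements $(\lambda,\mu)$ of the kernel with $\lambda,\mu,1$ distinct. This set is the kernel minus three subgroups $\mu_{w_i}$ which meet only in $1$. By Lemma \ref{lm:trace}(2), a kernel of odd order $m$ has discriminant $(-1)^{(m-1)/2}m$. Pick's theorem gives
\[\wt(f_v^0)\equiv(-1)^{\Int(\Delta_v)}\,m,\]
in agreement with \cite[\S5.1]{JP}.

If $v$ is unmarked, its choices form a fibre of a split isogeny of degree $m$. If $v$ carries both marks of $p_j$, they are the lifts of $\rho_j$, and exchanging the marks acts by inversion. By Lemma \ref{lm:trace}(2), the trace of $\qinv{\wt}$ is $(-1)^{\Int(\Delta_v)}$ in the first case and $(-1)^{\Int(\Delta_v)}[m]_{d_j}$ in the second.

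\subsection{Vertices without symmetry}
\begin{lm}\label{lm:odd}
Suppose that $u_0,\dots,u_a$ are odd. Over a fibre of $\operatorname{lc}$ with algebraically independent positions, the trace $\Theta$ of $\qinv{\wt}$ equals $m^\R$ in the Witt ring.
\end{lm}
\begin{proof}
We may assume $a\ge3$. Up to squares, $\wt$ is a function on $M$. By Lemma \ref{lm:trace}(2), $\Theta$ is $\qinv{w_1\cdots w_a}$ times the trace of $\qinv\wt$ from $\Q(M)$ to $\Q(\xi_1,\dots,\xi_a)$. We show that this class is unramified on $\Gm^a$.

\emph{Step 1.} Write $f=c\prod(z-z_i)^{u_i}$, with all $z_i$ finite and three of them fixed at rational values. We claim that, up to a rational constant,
\begin{equation}\label{eq:Xi}
\Xi:=\wt\cdot\bigwedge_{i=1}^a\dlog\xi_i\ \equiv\ \prod_{i<j}(z_i-z_j)^{u_i\wedge u_j}\ \dlog c_1\wedge\dlog c_2\wedge\bigwedge_{\text{free }i}dz_i .
\end{equation}
Put $\Pi=\prod(z-z_i)$ and $\dlog f=U\,dz/\Pi$. Here $U=(U_1,U_2)$ has degree $a-1$, and $U(z_i)=u_i\Pi'(z_i)$. Let $\mathsf R$ be the resultant of $U_1$ and $U_2$. We may assume that $u_i=(\alpha_i,\beta_i)$ with $\alpha_i\ne0$. Lemma \ref{lm:rec} for $y$ and $z$ gives, up to constants,
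\[\Wel(f)\equiv\prod_{U_1(b)=0}y'(b)\prod_{\alpha_i\text{ even}}y_i
\equiv\mathsf R\,c_2^{a-1}\prod_i\Pi'(z_i)^{\beta_i-1}y_i^{\alpha_i+1}
\equiv\mathsf R\prod_{i<j}(z_i-z_j)^{u_i\wedge u_j}.\]
We used $y'=yU_2/\Pi$ and $y_i=c_2\prod_{j\neq i}(z_i-z_j)^{\beta_j}$.

It remains to see that the Jacobian of $(\log\xi_i)$ is $\mathsf R$, up to constants and squares. A first order variation of $\log f$ is $\dot U/\Pi$, where $\dot U$ is a pair of polynomials of degree at most $a+1$ with $u_i\wedge\dot U(z_i)=0$. The variation of $w_i\log\xi_i$ is minus the residue of $(\dot U\wedge U)\,dz/\Pi^2$ at $z_i$. So the Jacobian is the determinant of a subcomplex of the Koszul complex
\[\operatorname{Pol}_{\le2}\to\operatorname{Pol}_{\le a+1}^2\to\operatorname{Pol}_{\le2a},\]
whose first term accounts for reparametrizations. The whole complex has determinant $\pm\mathsf R$. The quotient complex is diagonal, with entries $-\Pi'(z_i)$. The passage from monomial bases to values and residues at the $z_i$ contributes two odd powers of the Vandermonde determinant in the middle term and two in the last. As $\pm\prod\Pi'(z_i)$ is a square, \eqref{eq:Xi} follows.

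\emph{Step 2.} Let $\ord$ be a normalized valuation of $\Q(M)$ above a prime divisor of $\Gm^a$. We claim that $\ord\Xi$ is even. Consider its tree, as in Lemma \ref{lm:vertex}. Different pairs $\{I,J\}$ give multiplicatively independent resonances, so at most one holds on the divisor. If there is no flat vertex, then $\ord$ is the order along a divisor of $M$, and \eqref{eq:Xi} proves the claim. Otherwise there is exactly one flat vertex, with two incoming edges. There are three possibilities.
\begin{itemize}
\item Both are ends. The only bounded edge is the outgoing one, and it is even.
\item One is an end, the other is the only bounded edge, and the outgoing edge is the end $0$. The bounded edge is even.
\item They are the only two bounded edges, both start at the origin, and the outgoing edge is the end $0$. One weight $w_I$ is even, the other $w_J$ is odd, and the lengths satisfy $\ell_Iw_I=\ell_Jw_J$.
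\end{itemize}
Here a bounded edge is named by the set $I$ of ends upstream of it. Fix $z_0$ and two more points lying in different directions from the root, including one point $z_I$ from each such set. Choose their values so that all $z_i$ are integral. For $i\in I$ write $z_i=z_I+q_Iz_i'$, with one $z_i'$ equal to $1$. Then $\ord q_I=\ell_I$, and $\ord c$ is the position of the root.

The residues of the $\xi_i$ are functions of the residues of $a-1$ elements: the remaining $z_i$ and $z'_i$, and a basis of the monomials of order zero in $c$ and the $q_I$. The residues of these elements are thus algebraically independent, and $\ord$ is a monomial valuation. Since $\ord c$ is an integral combination of the lengths, the lengths have greatest common divisor $1$. So in each case the even edge has odd length.

Modulo $2$ we have $w(u+u')=w(u)+w(u')+u\wedge u'$. Relative to the logarithmic volume form, which has order $-1$, the exponent of $q_I$ in \eqref{eq:Xi} is therefore
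\[|I|-1+\sum_{i<j\text{ in }I}u_i\wedge u_j\ =\ w_I-1\pmod 2.\]
Hence $\ord\Xi$ has the parity of $-1+\sum_I\ell_I(w_I-1)$, which is even.

\emph{Step 3.} By Step 2, the orders of $\wt$ and of the different have the same parity above each prime divisor. So the trace form has a self-dual lattice there, and $\Theta$ is unramified on $\Gm^a$. Milnor's exact sequence \cite[Chapter IX]{La}, applied one variable at a time, gives $\Theta=\sum_I\psi_I\qinv{\prod_{i\in I}\xi_i}$ with $\psi_I\in\W(\Q)$.

Over Puiseux series, $\Theta$ is thus unchanged when the $\xi_i$ are multiplied by general powers of $t$. The fibre then decomposes according to trivalent trees, as in Lemma \ref{lm:vertex}, and $\wt$ is the product over the vertices. If a tree has an even edge $e$, then $q_e\mapsto-q_e$ changes the sign of $\wt$, so the tree contributes $0$ by Lemma \ref{lm:trace}(1). Every other tree contributes $\prod(-1)^{\Int(\Delta_v)}$ by \S\ref{ss:tri}.
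\end{proof}

\subsection{Vertices with twin edges}
\begin{lm}\label{lm:twin}
Let $v$ be a fixed vertex with twin edges of class $d$ and no fixed even edge. The trace of $\qinv\wt$ over its choices is $(-1)^{\Int(\Delta_v)}[m]_d$, where $m=|\Delta_v|/2$.
\end{lm}
\begin{proof}
By Lemma \ref{lm:charge}(3), the incoming flags have directions $u,u,u'$, and $m=|u\wedge u'|$. Let $w,w',w''$ be the weights of $u$, $u'$, $u'+2u$. The last two are odd. Write
\[f=c\,z^{u'}\bigl((z-z_1)(z-z_2)\bigr)^u,\]
with tangent vectors $1$ at $z=0$ and $\partial_i$ at $z_i$. Put $\eta_1=(z_1-z_2)\partial_1/(z_1z_2)$, and define $\eta_2$ symmetrically. The leading coefficients prescribe $z_i^{u'}\eta_i^u$ for $i=1,2$, and then determine $c$. So the choices form the Weil restriction of a fibre of the isogeny $X_1^{u'}X_2^u$, of degree $m$.

The double points associated with an element $(\lambda,\mu)\neq1$ of the kernel are the solutions $z\ne0,z_1,z_2$ of
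\[(\lambda^2-\mu)z^2-(\lambda-\mu)(z_1+z_2)z+(1-\mu)z_1z_2=0.\]
There are none if $\lambda=1$. There is one on the subgroups $\{\mu=1\}\cong\mu_{w'}$ and $\{\mu=\lambda^2\}\cong\mu_{w''}$, and there are two otherwise. Exchanging the branches inverts $(\lambda,\mu)$. So the elements of order greater than two contribute $\kappa w'w''$ to $\Wel(f)$, where $\kappa=(-1)^{(w'+w''-2)/2}$. The only possible element of order two with $\lambda\ne1$ is $(-1,-1)$. It lies in the kernel when $m$ is even and $w$ is odd, and it contributes $-z_1z_2$.

The slopes at the $z_i$ are $(\bar u\wedge u')\,dz/z_i$, and $\partial_1\partial_2\equiv-d\,\eta_1\eta_2$. Hence
\[\wt\equiv\begin{cases}\kappa&m\text{ odd},\\-\kappa\,z_1z_2&m\text{ even},\ w\text{ odd},\\-d\kappa\,(z_1\eta_1)(z_2\eta_2)&w\text{ even}.\end{cases}\]
This is a constant times the norm of $1$, $z_1$ or $z_1\eta_1$. By Lemma \ref{lm:trace}, the corresponding trace form on the fibre has Witt class $\qinv m$, $0$ or $0$; in the last two cases use the involutions $(-1,-1)$ and $(1,-1)$. Its norm is $[m]_d$ in every case. We conclude with $\qinv{-d}\nu_d=\nu_d$ and Pick's formula $\Int(\Delta_v)=m-w-(w'+w''-2)/2$.
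\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Proposition \ref{prop:lift} gives the first assertion and the rank. By \S\ref{ss:lift} and Proposition \ref{prop:reduce}, it remains to compute the Witt class of $\Tr_{B/K}\qinv\Wel$ in the generic case.

Suppose that $H$ fixes an even edge $e$. This edge is bounded, and $q_e\mapsto-q_e$ is an involution of $Y$ over $T^n$. It changes the sign of the expression in Lemma \ref{lm:nodes}. So the form is hyperbolic by Lemma \ref{lm:trace}(1).

Otherwise, use the construction in Lemma \ref{lm:Y}. It presents the generic fibre of $Y$ as a tower with one stage for each orbit of vertices. At each stage choose Galois compatible tangent vectors at the outgoing flags. We take the trace of the expression in Lemma \ref{lm:nodes} one stage at a time, starting with the last. We show that each stage may be replaced by the constant $m_v^{\A^1}$, which the projection formula then moves outside the remaining traces.

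For a fixed vertex this follows from \S\ref{ss:tri} and Lemmas \ref{lm:odd} and \ref{lm:twin}. Bivalent vertices contribute $1$. For a twin pair of unmarked vertices, the stage is the Weil restriction of a fibre of $\operatorname{lc}$. It contributes $\qinv{d^{|\Delta_v|}}\Nm(\Theta)$, where $\Theta$ is the trace of $\qinv\wt$ over that fibre and has rank $m_v^\C$. There are three cases.
\begin{itemize}
\item If all edges at $v$ are odd, then $\Theta=m_v^\R$ by Lemma \ref{lm:odd}. Lemma \ref{lm:trace}(3) gives $m_v^{\A^1}$.
\item If an incoming edge is even, negating its tangent vector shows that $\Theta$ is hyperbolic. As $m_v^\R=0$, we again get $m_v^{\A^1}$.
\item If only the outgoing edge is even, its head has already contributed a multiple of $\nu_d$, by the previous case or by Lemma \ref{lm:twin}. Now $\nu_d\Nm(\Theta)=m_v^\C\nu_d=\nu_d\cdot\frac12m_v^\C\nu_d$. So we may again use $m_v^{\A^1}$.
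\end{itemize}
This completes the proof.\qed

\subsection{Points of higher degree}
\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Subdivide the triangle of degree $\ell$, along its horizontal strips, into unimodular triangles and the two cells
\[\Delta'=\operatorname{Conv}\{(0,1),(\ell-1,1),(0,2)\},\qquad\Delta''=\operatorname{Conv}\{(0,1),(\ell-1,1),(1,0),(2,0)\}.\]
Such a subdivision is induced by a convex function. Take slope $0$ along row $1$ and along $[(1,0),(2,0)]$, positive slopes along row $2$, and otherwise general increasing slopes in each row; then add a large multiple of $j^2$ on row $j$.

Let $A$ be the dual tropical curve, and place $p$ at the vertex dual to $\Delta'$. In the graph of the subdivision, contract $\Delta'$, delete the vertex $(2,0)$, and choose a spanning tree. Place one rational point on each edge of $A$ dual to an edge of this tree. This gives $n-\ell$ rational points. The tropical positions of the points determine the convex function freely, so they can vary in an open set.

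Normalize the coefficients of a polynomial by the powers of $t$ given by $A$. The point conditions are linear and remain independent modulo $t$. They force the initial form on $\Delta'$ to be $y(y-N(x))$, up to a scalar. They then determine all other initial coefficients, which are nonzero, except the coefficient $\lambda$ of $x^2$. So the curves through the points that tropicalize to $A$ are the members of a pencil with unit parameter $\lambda$.

A singular point of such a curve reduces to a singular point, in the torus, of the initial form of a cell or an edge. Only $\Delta''$ can give one. Its initial form is $-yN(x)+bx+\lambda x^2$ with $b\in k^\times$. It is singular in the torus exactly when $\lambda=-b/x_0$ for a root $x_0$ of $N$. It then has one node. One branch is $x=x_0$, so both branches are defined over $k(x_0)$.

Apply Hensel's lemma to the equation and its two partial derivatives, in the unknowns $(x,y,\lambda)$. Each root $x_0$ gives exactly one singular member of the pencil. It is defined over $k(x_0)\Puiseux$ and has a single node, which is split. As $\ell\ge3$, it is irreducible. All weights are $\qinv1$, so the contribution of $A$ is the trace form of $k[x]/(N)$.

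For $\ell=3$ this form is $\qinv2+\qinv{2\disc N}$. The quadratic polynomials with discriminant in a given square class are Zariski dense, which proves the last assertion.
\end{proof}

\end{document}
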